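\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title{An elementary proof of local simultaneous resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cutkosky's theorem on simultaneous resolution along a valuation, in characteristic zero and in every dimension. It uses neither monomialization of morphisms nor resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y\rightarrow X$ be a dominant, generically finite morphism of varieties, with $Y$ nonsingular. One would like to make it finite by blowing up nonsingular centers in $Y$ and changing the birational model $X$. Abhyankar \cite{Ab1} showed that the new model of $X$ must be allowed to be singular. Even if it is only required to be normal, the global problem can fail to have a solution \cite{C3}. Along a valuation, however, there is always a solution in characteristic zero.

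\begin{Theorem}[Cutkosky, Theorem 1.1 \cite{C2}]\label{main}
Let $L\subset K$ be a finite extension of algebraic function fields over a field $k$ of characteristic zero. Let $R$ be a regular local ring, essentially of finite type over $k$, which has quotient field $K$ and is dominated by a valuation $\nu$ of $K/k$. Then there are a sequence of monoidal transforms $R\rightarrow R^*$ along $\nu$ and a normal local ring $S^*$, essentially of finite type over $k$ and with quotient field $L$, which lies below $R^*$.
\end{Theorem}

Here $S^*$ \emph{lies below} $R^*$ if $R^*$ is obtained by localizing the integral closure of $S^*$ in $K$ at a maximal ideal. Given a nonzero prime $\mathfrak p$ with $R/\mathfrak p$ regular, the \emph{monoidal transform along $\nu$} with center $\mathfrak p$ is the localization of $R[\mathfrak p/f]$ dominated by $\nu$, where $f\in\mathfrak p$ has least value. We write $\m_R$ for the maximal ideal of $R$.

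Theorem \ref{main} is due to Abhyankar in dimension two (Theorem 4.8 \cite{Ab2}), and to Fu \cite{F} for valuations of maximal rational rank. Cutkosky deduces the general case from Hironaka's theorems \cite{H} and from his local monomialization theorem, which is proved in the monograph \cite{C1}. The refinement in \cite{C3} also rests on local monomialization. Belotto da Silva and Bierstone \cite{BB} have given another proof of local monomialization, with \'etale local blowups, by means of a relative desingularization theorem. We know of no earlier proof of Theorem \ref{main} which avoids local monomialization.

We will prove the following statement directly. Theorem \ref{main} follows from it by Zariski's Main Theorem.

\begin{Theorem}\label{param}
With the assumptions of Theorem \ref{main}, let $r$ be the rational rank of $\nu$. There is a sequence of monoidal transforms $R\rightarrow R^*$ along $\nu$, all with centers of height two, such that
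\begin{enumerate}
\item $R^*\cap L$ has quotient field $L$, and the residue field of $R^*$ is algebraic over that of $R^*\cap L$;
\item $R^*$ has regular parameters $(y_1,\ldots,y_r,z_1,\ldots,z_s)$ with
$$
\varepsilon_1y_1^D,\ldots,\varepsilon_ry_r^D,\ z_1,\ldots,z_s\in L
$$
for some integer $D>0$ and units $\varepsilon_i\in R^*$.
\end{enumerate}
\end{Theorem}

The proof is based on one observation. Once the derivative of a function is a monomial, blowups in the other variables turn the function into a monomial, or into a monomial times a regular parameter. In the second case, one Perron transform makes the function a monomial and builds a new parameter from it. We apply this twice, each time by induction on the degree of a polynomial. The first application monomializes elements of $R$, and the second moves the parameters into $L$. We never blow up a ring of $L$, and we need no reduction of multiplicity, no completions or \'etale extensions, and no reduction to valuations of rank one.

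Several ingredients come from earlier work. Perron transforms are Zariski's \cite{Z}, and Theorem \ref{toric} is the usual monomialization of a binomial by centers of codimension two (see \cite{G}, \cite{GS}). The plan of treating one coordinate at a time is that of \cite{C1} and \cite{BB}. Logarithmic derivations which kill the coordinates already treated are the main tool of \cite{BB}, and Step 2 of Section \ref{proofparam} corresponds to the pre-monomial form of that paper. The device of treating a polynomial after its derivative is borrowed from Cohen's decision procedures \cite{Co}. Theorem \ref{elements}, which we obtain on the way, is a known form of embedded local uniformization; Decaup \cite{D} proves a result of this kind in arbitrary rank using key polynomials. The final passage to $S^*$ is the one made in \cite{C2} by means of Proposition 3.12 \cite{Ab2}.

\section{Simultaneous resolution}

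\subsection{Perron transforms}\label{perronsection}

A \emph{transform} of $R$ will mean a ring obtained from $R$ by finitely many monoidal transforms along $\nu$ with centers of height two. It satisfies the assumptions made on $R$ in Theorem \ref{main}.

Suppose that $t=(t_1,\ldots,t_q)$ is part of a regular system of parameters of $R$, and that $\nu(t_i)<\nu(t_j)$. The transform with center $(t_i,t_j)$ has the same residue field as $R$, and replacing $t_j$ by $t_j/t_i$ gives regular parameters in it. We call this an \emph{elementary transform in $t$}. It preserves the free abelian group generated by $t_1,\ldots,t_q$ in $K^\times$, and each old parameter is a product of new ones.

\begin{Theorem}\label{toric}
Let $h=t_1^{a_1}\cdots t_q^{a_q}$ with $a_i\in\mathbb Z$. After finitely many elementary transforms in $t$, either two of the $t_i$ have the same value, or the exponents of $h$ are all $\ge0$ or all $\le0$.
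\end{Theorem}

\begin{proof}
If neither alternative holds, let $a_i>0$ be the largest exponent and $a_j<0$ the smallest. The elementary transform with center $(t_i,t_j)$ replaces one of $a_i,a_j$ by $a_i+a_j$, which lies strictly between them, and preserves the other exponents. So either $\max a-\min a$ drops, or it is unchanged and fewer exponents are equal to $\max a$ or $\min a$. This cannot go on forever.
\end{proof}

In the rest of Section \ref{perronsection} and in Section \ref{monsection}, we fix $x_1,\ldots,x_r\in K^\times$ with rationally independent values, and we assume the following.
\begin{itemize}
\item[(A)] The residue field of every transform of $R$ is algebraic over $k$.
\item[(B)] No regular system of parameters of a transform of $R$ has $r+1$ members with rationally independent values.
\end{itemize}
These conditions pass to transforms, and we will arrange them in Section \ref{proofparam}. By (A), every transform has dimension $n=\trdeg_kK$. Set $s=n-r$.

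Given regular parameters $(y,z)=(y_1,\ldots,y_r,z_1,\ldots,z_s)$ of $R$, a \emph{monomial} is a unit of $R$ times a product of nonnegative powers of the $y_i$. We call $(y,z)$ a \emph{frame} if every $x_i$ is a monomial:
\begin{equation}\label{frame}
x_i=\delta_i\,y_1^{a_{i1}}\cdots y_r^{a_{ir}},\qquad \delta_i\in R^\times .
\end{equation}
In this case $\det(a_{ij})\ne0$, and the $\nu(y_i)$ are a basis of the rational span of the $\nu(x_i)$. Since $R$ is factorial, the monomials are exactly the divisors in $R$ of the powers of $x_1\cdots x_r$. Hence a monomial remains a monomial in every frame of every transform. For a frame and $0\le j\le s$, set
$$
A_j=k[x_1,\ldots,x_r,z_1,\ldots,z_j],\qquad N_j=(z_{j+1},\ldots,z_s)R,
$$
and let $F_j$ be the quotient field of $A_j$. The prime ideal $N_j$ contains no monomial.

\begin{Theorem}\label{deriv}
Let $(y,z)$ be a frame of $R$.
\begin{enumerate}
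\item The images of $x_1,\ldots,x_r,z_1,\ldots,z_j$ are a transcendence basis over $k$ of the quotient field of $R/N_j$. In particular, $(x,z)$ is a transcendence basis of $K/k$.
\item The partial derivatives $\partial_i=\partial/\partial z_i$ with respect to $(x,z)$ satisfy $\partial_iR\subset R$, and $\partial_iM\in MR$ for every monomial $M$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The residue field of $R$ is finite and separable over $k$, so the $dy_i$ and $dz_i$ generate $\Omega_{R/k}$. Let $W\subset\Omega_{K/k}$ be the $R$-module generated by the $dy_i/y_i$ and $dz_i$. It contains $dR$, and it contains $dM/M$ for every monomial $M$. By \eqref{frame},
$$
\frac{dx_i}{x_i}\equiv\sum_j a_{ij}\frac{dy_j}{y_j}
\quad\text{modulo}\quad \m_RW+\sum_j R\,dz_j .
$$
The matrix $(a_{ij})$ is invertible over $\mathbb Q$, so the $n$ forms $dx_i/x_i$, $dz_i$ generate $W$, by Nakayama's lemma. They are therefore a basis of $\Omega_{K/k}$, and $(x,z)$ is a transcendence basis. The linear form defined by $\partial_i$ takes the values $0$ and $1$ on these generators, so it maps $W$ into $R$. This proves (2).

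The same computation proves (1) for every $j$. Indeed, $R/N_j$ is regular with parameters $(y,z_1,\ldots,z_j)$, has the same residue field as $R$, and satisfies \eqref{frame} with the same matrix.
\end{proof}

\begin{Theorem}\label{perron}
Let $(y,z)$ be a frame of $R$. Suppose that $g\in R$, that $M=\partial_jg$ is a monomial, and that $g\in M\m_R$. Then some transform $R'$ has a frame $(y',z')$ in which $g$ is a monomial,
$$
z_j'\in k(x,g),\qquad z_i'=z_i\ \text{ for }i\ne j,
$$
and whose $j$-th derivation is $\partial_j'=\lambda\partial_j$ for a monomial $\lambda$ of $R'$.
\end{Theorem}

\begin{proof}
Write $g=Mw$ with $w\in\m_R$. Since $M=M\partial_jw+w\partial_jM$, we have $\partial_jw\equiv1$ modulo $\m_R$. Write $w=cz_j+b$, with $b$ in the ideal generated by the other parameters. That ideal is stable under $\partial_j$, so $c\equiv1$ modulo $\m_R$. Thus $w$, the $y_i$ and the $z_i$ with $i\ne j$ are regular parameters of $R$.

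By (B), $\nu(w)$ is in the rational span of the $\nu(y_i)$. So there are integers $D>0$ and $b_1,\ldots,b_r$ such that
$$
\theta=g^Dx_1^{b_1}\cdots x_r^{b_r}
$$
has value zero. Write $\theta=\varepsilon h$, where $\varepsilon\in R^\times$ and $h$ is $w^D$ times a product of integer powers of the $y_i$. Apply Theorem \ref{toric} to $h$ and $t=(w,y)$. As $h\ne1$ and $\nu(h)=0$, the exponents of $h$ always take both signs. We therefore reach a transform $R_1$, with the same residue field $\kappa$ as $R$, which has regular parameters $t_0,y_1',\ldots,y_r'$ and $z_i$ $(i\ne j)$ such that $\nu(t_0)=\nu(y_1')$.

Let $R'$ be the transform of $R_1$ with center $(t_0,y_1')$. Then $u=t_0/y_1'$ is a unit of $R'$. So $w$ and the $y_i$ are monomials in $y'$, and hence so are $g$ and the $x_i$. In particular, the $\nu(y_i')$ are rationally independent. Since $h\ne1$ has value zero and is a product of integer powers of $u$ and the $y_i'$, we get $h=u^d$ with $d\ne0$.

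We have $R_1[u]\cong R_1[U]/(y_1'U-t_0)$, so
$$
B=R'/(y',\,z_i:i\ne j)=R'/\m_{R_1}R'
$$
is the localization of the polynomial ring $\kappa[U]$ at a prime which does not contain $U$. This prime is nonzero by (A). The image of $\theta$ in $B$ is $\bar\varepsilon U^d$, with $\bar\varepsilon\in\kappa^\times$. Let $P$ be the minimal polynomial over $k$ of the residue of $\theta$ in $R'/\m_{R'}$. Then $P(\theta)\in\m_{R'}$, while $P'(\theta)$ is a unit. Thus $P(\bar\varepsilon U^d)$ lies in $\m_B$ and its derivative with respect to $U$ does not, so it generates $\m_B$. Setting $z_j'=P(\theta)$, and $z_i'=z_i$ for $i\ne j$, we obtain a frame of $R'$.

Finally, $\partial_j$ kills $x$ and the $z_i'$ with $i\neq j$, and
$$
\partial_jz_j'=D\theta P'(\theta)\,\frac{\partial_jg}{g}=\frac{D\theta P'(\theta)}{w}.
$$
Hence $\partial_j'=\lambda\partial_j$, where $\lambda=w/(D\theta P'(\theta))$ is a monomial.
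\end{proof}

\subsection{Monomialization of elements}\label{monsection}

Let $(y,z)$ be a frame of $R$ and let $0\le j\le s$. A \emph{$j$-transform} is a transform $R'$ together with a frame $(y',z')$ such that
$$
z_i'\in F_i\ \text{ for }i\le j,\qquad z_i'=z_i\ \text{ for }i>j,
$$
and, if $j\ge1$, such that $\partial_j'=\lambda\partial_j$ for a monomial $\lambda$ of $R'$. Primes denote the objects attached to the new frame. For a $j$-transform we have
\begin{equation}\label{keep}
F_i'\subset F_i\ \text{ for all }i,\qquad N_j'=N_jR',\qquad
\partial_i'=\partial_i\ \text{ for }i>j,
\end{equation}
the last because both derivations take the same values on $(x,z')$. It follows that a composite of $j$-transforms is a $j$-transform, and that an $i$-transform with $i<j$ is a $j$-transform.

Elementary transforms in $y$ are $0$-transforms, and no two of the $y_i$ ever have the same value. Applying Theorem \ref{toric} to quotients of monomials, we see that \emph{any finite set of monomials is totally ordered by divisibility after a $0$-transform}.

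We will prove the following statement by induction on $j$.
\begin{itemize}
\item[$(P_j)$] For every frame of every transform of $R$, each nonzero element of $A_j$ becomes a monomial after a $j$-transform.
\end{itemize}

\begin{Theorem}\label{integrate}
Assume $(P_j)$, and let $(y,z)$ be a frame of $R$. Let $I\subset R$ be an ideal which is zero or generated by a monomial. Suppose that $e\in R$ satisfies $\partial_ie\in I$ for all $i>j$. Then there is a $j$-transform $R'$ such that $e$ is a monomial of $R'$ or $e\in I\m_{R'}$.
\end{Theorem}

\begin{proof}
Write $N=N_j$. We first show that if an ideal $H\supset I$ is zero or generated by a monomial, then
\begin{equation}\label{euler}
e\in H+N\quad\text{implies}\quad e\in H .
\end{equation}
The derivation $E=\sum_{i>j}z_i\partial_i$ satisfies $Ee\in H$ and $EH\subset H$. For $d\geq 1$ and $v\in N^d$, the Leibniz rule gives $Ev-d\cdot v\in N^{d+1}$. If $e\equiv v$ modulo $H$ with $v\in N^d$, then $Ev\in H$, and so $v\in H+N^{d+1}$. By induction $e\in H+N^d$ for all $d$, and \eqref{euler} follows from Krull's intersection theorem.

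It is enough to make $e$ a monomial or an element of $IR'$, since an element of $IR'$ outside $I\m_{R'}$ is a monomial. If $e\in N$, then $e\in I$ by \eqref{euler}.

Otherwise the image of $e$ in $R/N$ is nonzero, and it is algebraic over $A_j$ by Theorem \ref{deriv}. So it divides a nonzero element of $A_j$, namely the constant term of an equation of least degree. Make this element a monomial by a $j$-transform. By \eqref{keep} our assumptions are preserved, and we keep the same notation. Since $R/N$ is factorial and the $y_i$ are prime in it, we now have $e\equiv M$ modulo $N$ for a monomial $M$. After a $0$-transform, either $M\in I$ or $I\subset MR$. In the first case $e\in I$, by \eqref{euler} with $H=I$. In the second case, \eqref{euler} with $H=MR$ gives $e=Mv$ with $v\in R$. As $M\notin N$, we have $v\equiv1$ modulo $N$, so $e$ is a monomial.
\end{proof}

\begin{Theorem}\label{poly}
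$(P_j)$ holds for $0\le j\le s$.
\end{Theorem}

\begin{proof}
The terms of a nonzero element of $A_0=k[x]$ are monomials with distinct values. After a $0$-transform, the term of least value divides the others, with quotients in the maximal ideal. This proves $(P_0)$.

Assume $(P_{j-1})$, fix a frame, and let $0\ne e\in A_j=A_{j-1}[z_j]$. We use induction on the degree of $e$ in $z_j$. In degree zero, $(P_{j-1})$ applies. In positive degree, $\partial_je$ is nonzero and has smaller degree, so it is a monomial in some $j$-transform $R'$. Then $M=\partial_j'e=\lambda\partial_je$ is a monomial, and $\partial_i'e=\partial_ie=0$ for $i>j$. By Theorem \ref{integrate}, applied with $j-1$ and $I=MR'$, there is a $(j-1)$-transform $R''$ of $R'$ in which $e$ is a monomial or $e\in M\m_{R''}$.

In the first case we are done. In the second, $\partial_j''e=M$, and Theorem \ref{perron} makes $e$ a monomial. It multiplies the $j$-th derivation by a monomial, replaces $z_j''$ by an element of $k(x,e)\subset F_j$, and keeps the other $z_i''$. The result is therefore a $j$-transform of the frame we fixed.
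\end{proof}

\begin{Theorem}\label{elements}
Suppose that $R$ has a frame. Then any finitely many nonzero elements of $K$ of nonnegative value become monomials after an $s$-transform.
\end{Theorem}

\begin{proof}
It suffices to treat one element $a/b$, with $a,b\in R$. Theorem \ref{integrate}, with $j=s$ and $I=0$, makes $a$ and $b$ monomials. After a $0$-transform one of them divides the other. Since $\nu(a)\ge\nu(b)$, the quotient $a/b$ is then a monomial.
\end{proof}

\subsection{Proof of Theorem \ref{param}}\label{proofparam}

We are free to replace $R$ by a transform.

\smallskip
\emph{Step 1. A frame with $x_1,\ldots,x_r\in L$.}
Replace $R$ by a transform whose residue field has the largest possible transcendence degree over $k$. Lifts of a transcendence basis of this residue field generate a field $k_0$ with $k\subset k_0\subset R$, and (A) holds over $k_0$. Next, among all regular systems of parameters of transforms of $R$, choose one with the largest number $r$ of members with rationally independent values. Replace $R$ by that transform, and take these members as both $x$ and $y$. Then (B) holds and we have a frame.

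Theorem \ref{elements} now applies, over $k_0$. It shows that $r$ is the rational rank of $\nu$, and that the residue field of the valuation ring $V$ of $\nu$ is algebraic over $k_0$. Since $K/L$ is finite, the residue field of $V$ is algebraic over that of $V\cap L$, and $\nu(L^\times)$ has finite index in $\nu(K^\times)$. So we can choose the following finite sets of nonzero elements of $V\cap L$:
\begin{itemize}
\item a set $\tau$ lifting a transcendence basis of $V/\m_V$ over $k$;
\item elements $\tilde x_1,\ldots,\tilde x_r$ with rationally independent values;
\item a set $\Phi$ of generators of the field $L$ over $k$.
\end{itemize}
By Theorem \ref{elements} we may assume that all of these elements are monomials in a frame of $R$. Nonzero polynomials in $\tau$ over $k$ have value zero, so $k(\tau)\subset R\cap L$. Assertion (1) of Theorem \ref{param} now holds for $R$ and for all of its transforms.

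For the rest of this proof, take $k(\tau)$ as the ground field $k$, and $\tilde x$ as $x$. Conditions (A) and (B) hold, the same parameters are a frame, and $F_0\subset L$.

\smallskip
Suppose that we have a frame with $F_l\subset L$, where $l<s$. In the next two steps we construct a frame of a transform with $F_{l+1}\subset L$. Since $\trdeg_kF_l<n$, some $f\in\Phi\subset R\cap L$ is transcendental over $F_l$. By \eqref{keep}, this property of $f$ and the inclusion $F_l\subset L$ are preserved by $j$-transforms, for every $j$.

\smallskip
\emph{Step 2. The derivatives of $f$.}
Set $J_j=(\partial_{j+1}f,\ldots,\partial_sf)R$. By descending induction on $j$, from $s$ to $l$, we arrange that $J_j$ is zero or generated by a monomial. We start with $J_s=0$. Suppose that $J_j$ has this form, with $j>l$, and set $e=\partial_jf$. For $i>j$,
$$
\partial_ie=\partial_j\partial_if\in\partial_jJ_j\subset J_j .
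$$
By Theorem \ref{integrate}, there is a $j$-transform $R'$ in which $e$ is a monomial or $e\in J_jR'$. In the new frame,
$$
J_{j-1}'=J_jR'+\lambda eR'
$$
for a monomial $\lambda$. This ideal is zero or generated by at most two monomials. A $0$-transform, which changes none of the derivations, puts it in the required form.

The $\partial_i$ with $i>l$ are a basis of the derivations of $K$ over $F_l$. As $f$ is transcendental over $F_l$ and the characteristic is zero, $J_l\ne0$. Since $R$ is local, the principal ideal $J_l$ is generated by one of the $\partial_if$. After renumbering $z_{l+1},\ldots,z_s$, we may assume that $\partial_{l+1}f$ is a monomial which divides $\partial_if$ for all $i>l$. This is preserved by $l$-transforms.

\smallskip
\emph{Step 3. A new parameter in $L$.}
By Theorem \ref{deriv}, there is a nonzero polynomial $Q\in A_l[T]$ with $Q(f)\in N_l$. By \eqref{keep}, no $l$-transform makes $Q(f)$ a monomial. So we can choose a nonzero $G\in A_l[T]$ of least degree such that no $l$-transform makes
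$$
g=G(f)\in R\cap L
$$
a monomial. By $(P_l)$, $G$ has positive degree. Its derivative $G'$ is then nonzero and of smaller degree, so some $l$-transform makes $G'(f)$ a monomial. Perform this transform. For $i>l$ we have
$$
\partial_ig=G'(f)\,\partial_if,
$$
so $M=\partial_{l+1}g$ is a monomial which divides all of these derivatives. Apply Theorem \ref{integrate} to $g$, with $j=l$ and $I=(M)$. By the choice of $G$, the element $g$ cannot become a monomial. Hence $g\in M\m_{R'}$ in a further $l$-transform $R'$, where still $M=\partial_{l+1}'g$. Theorem \ref{perron}, with $j=l+1$, now gives a frame in which $z_{l+1}'$ is replaced by an element of $k(x,g)\subset L$, while the other $z_i'$ are kept. For this frame, $F_{l+1}\subset L$.

\smallskip
Carrying out Steps 2 and 3 for $l=0,\ldots,s-1$, we reach a transform $R^*$ with a frame $(y,z)$ such that $z_1,\ldots,z_s\in L$. With $(a_{ij})$ as in \eqref{frame}, set $D=|\det(a_{ij})|$ and let $(b_{ij})$ be the integer matrix $D\cdot(a_{ij})^{-1}$. Then $x_1^{b_{i1}}\cdots x_r^{b_{ir}}$ lies in $L$ and is a unit times $y_i^D$. This proves assertion (2).\qed

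\subsection{Proof of Theorem \ref{main}}

We use Zariski's Main Theorem in the following form (Section 4.4 \cite{EGA}). Suppose that $C\subset C'$ are local domains, essentially of finite type over a field, with the same quotient field. If $C$ is normal, $C'$ dominates $C$, and $C'/\m_CC'$ has finite dimension over $C/\m_C$, then $C=C'$.

Let $k$ be the original ground field, and let $R^*$ be given by Theorem \ref{param}. Choose a finite subset $\Sigma$ of $R^*\cap L$ which generates the field $L$ over $k$, whose residues contain a transcendence basis of $R^*/\m_{R^*}$ over $k$, and which contains the $\varepsilon_iy_i^D$ and the $z_j$. The integral closure $B$ of $k[\Sigma]$ in $L$ is a finitely generated $k$-algebra, and $B\subset R^*$ since $R^*$ is normal. Let $S^*$ be the localization of $B$ at $B\cap\m_{R^*}$. It is normal, is essentially of finite type over $k$, and has quotient field $L$.

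The integral closure $T$ of $S^*$ in $K$ is finite over $S^*$ and is contained in $R^*$. The prime $\mathfrak p=T\cap\m_{R^*}$ lies over $\m_{S^*}$, so it is maximal. The ring $T_{\mathfrak p}$ is normal, has quotient field $K$, and is dominated by $R^*$. By the choice of $\Sigma$, the ideal $\mathfrak pR^*$ contains $y_1^D,\ldots,y_r^D,z_1,\ldots,z_s$, and $R^*/\m_{R^*}$ is finite over $T/\mathfrak p$. Thus $R^*/\mathfrak pR^*$ has finite dimension over $T/\mathfrak p$, and $R^*=T_{\mathfrak p}$.\qed

\end{document}
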